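# The Kähler package for polymatroids on the ample cones of all realizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crowley, Huh, Larson, Simpson and Wang proved the Kähler package for the Chow ring of a polymatroid with respect to the strictly convex classes on its Bergman fan. We prove it on a larger convex cone. This cone contains the whole real ample cone of every realization over every field, and an analogous cone for every realization by flats of a matroid. The main step is a general theorem: on a smooth projective variety in any characteristic that satisfies the Lefschetz standard conjecture, hard Lefschetz holds on numerical cycle classes for all *real* ample classes. This proves a conjecture stated by Ito. It also shows that, for such a variety, the Hodge standard conjecture does not depend on the polarization.

## 1. Introduction

Let $A=A^0\oplus\dots\oplus A^d$ be a graded real algebra with Poincaré duality and degree map $\int$. Call $\ell\in A^1$ *polarizing* if, for all $k\le d/2$:

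- (HL) the map $\ell^{d-2k}\colon A^k\to A^{d-k}$ is bijective;
- (HR) the form $(-1)^k\int\ell^{d-2k}x^2$ is positive definite on the primitive space $\{x\in A^k:\ell^{d-2k+1}x=0\}$.

Let $P$ be a loopless polymatroid of rank $d+1$ on $E$, and let $\mathcal G\ni E$ be a geometric building set. Let $\mathrm{DP}(P,\mathcal G)$ be its Chow ring [CHLSW, Definition 4.1], with real coefficients and generators $x_G$ for $G\in\mathcal G$. Put
$$h_G=-\sum_{H\in\mathcal G,\ H\supseteq G}x_H,\qquad \omega=\sum_{G\in\mathcal G}h_G,\qquad \int h_E^d=1 .$$
We omit $\mathcal G$ from the notation when it consists of all nonempty flats.

A degree-one class on a simplicial fan is *convex* if, for each cone $\sigma$, it is a combination of ray classes with coefficients zero on $\sigma$ and nonnegative on the link of $\sigma$. It is *strictly convex* if the coefficients on the link can be taken positive. For Bergman fans, the convex classes form the closure of the strictly convex cone.

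### Previous results

Adiprasito, Huh and Katz [AHK] proved that strictly convex classes are polarizing for matroids. Pagaria and Pezzoli [PP] proved Poincaré duality for $\mathrm{DP}(P,\mathcal G)$, and showed that positive combinations of the $h_G$ are polarizing. To our knowledge, the following is the best result for general $(P,\mathcal G)$.

**Theorem** ([CHLSW, Theorem 4.2, Corollary 4.7, Remark 4.8]). *The ring $\mathrm{DP}(P,\mathcal G)$ is the Chow ring of the Bergman fan $\Sigma_{P,\mathcal G}$. Every strictly convex class on $\Sigma_{P,\mathcal G}$, in particular $\omega$, is polarizing.*

If $P$ is realized by a subspace arrangement, then $\mathrm{DP}(P,\mathcal G)$ is also the Chow ring of the wonderful variety $X$. The ample cone of $X$ depends on the realization and can be much larger than the strictly convex cone. In characteristic zero all ample classes are polarizing, by Hodge theory. In characteristic $p$, the corresponding statement is a case of Grothendieck's Hodge standard conjecture.

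One would like to deform an ample class to $\omega$ and use continuity of the signature. The obstacle is that Deligne's hard Lefschetz theorem covers only rational classes, so the signature might jump at irrational ones. Ito met this problem for the wonderful variety of all $\mathbb F_q$-rational hyperplanes, where he proved (HR) for certain ample classes. For varieties whose cohomology is algebraic, he stated hard Lefschetz for ample $\mathbb R$-divisors as a conjecture [Ito, Conjecture 2.4]. He also noted that (HR) for one polarization does not seem to imply it automatically for another [Ito, Remark 2.8]. In dimension at most four, independence of the polarization follows from the Hodge index theorem; see [An, Proposition 3.15].

### New results

A *matroid realization* of $P$ is a loopless matroid $M$ of rank $d+1$ with flats $(F_i)_{i\in E}$ such that
$$\operatorname{rk}_M\Big(\bigcup_{i\in S}F_i\Big)=\operatorname{rk}_P(S)\quad\text{for all }S\subseteq E.$$
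Every polymatroid has one, for example the minimal lift $\widetilde P$ used in [CHLSW].

Let $F_G$ be the closure of $\bigcup_{i\in G}F_i$. We show in §4 that $h_G\mapsto h_{F_G}$ defines an embedding $\varphi_M\colon\mathrm{DP}(P,\mathcal G)\to\mathrm{DP}(M)$. Let $\operatorname{Amp}(M)$ be the interior of
$$\{\ell\in \mathrm{DP}^1(P,\mathcal G):\varphi_M(\ell)\text{ is convex on }\Sigma_M\}.$$

**Theorem A.** *For every $(P,\mathcal G)$, the following cones in $\mathrm{DP}^1(P,\mathcal G)$ consist of polarizing classes:*

*(a) the real ample cone of the wonderful variety of any realization of $P$ over any field;*

*(b) $\operatorname{Amp}(M)$, for any matroid realization $M$ of $P$;*

*(c) the convex hull of all the cones in (a) and (b) together with the strictly convex cone of $\Sigma_{P,\mathcal G}$.*

Section 5 shows that (a) and (b) each go strictly beyond [CHLSW], in cases where classical Hodge theory does not apply. In one family, which includes non-realizable polymatroids, the admissible range of a parameter grows from $1/n$ to the optimal value $n^{-1/d}$.

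Parts (b) and (c) are short deductions from [AHL] and [KK]. Part (a) rests on the next theorem, which is the main work of the paper.

From now on, varieties are smooth, projective and connected over an algebraically closed field, and $l$ is a prime invertible in that field. Write $H^j(X)=H^{2j}_{\text{ét}}(X,\mathbb Q_l(j))$. Let $C^j(X)\subseteq H^j(X)$ be the $\mathbb Q$-span of the cycle classes. Let $N^j(X)$ be its quotient by numerical equivalence. It is finite-dimensional, and $C^1(X)=N^1(X)$. For $X$ of dimension $d$, consider the condition
$$L^{d-2j}C^j(X)=C^{d-j}(X)\quad\text{for all ample }L\in N^1(X)\text{ and all }j\le d/2.\tag{Lef}$$
This is Grothendieck's conjecture $A(X,L)$ for all $L$. It follows from the Lefschetz standard conjecture $B(X)$. It also holds whenever $C(X)=N(X)$, by Deligne's theorem and a dimension count.

**Theorem B.** *If $X$ satisfies (Lef), then every ample class in $N^1(X)_{\mathbb R}$ satisfies (HL) on $N(X)_{\mathbb R}$. The signatures of the forms in (HR) do not depend on the ample class. In particular, if one ample class is polarizing, then all are.*

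Ito's hypothesis implies $C(X)=N(X)$ [Ito, Lemma 2.3], so Theorem B proves his Conjecture 2.4. We do not prove the Hodge standard conjecture for general varieties.

The proof applies Deligne's theorem to blow-ups of $X\times\mathbb P^1$. There the failure of hard Lefschetz is detected by a determinant that is affine in each of several rational parameters. An affine function with rational coefficients cannot change sign without a rational zero. Nonvanishing at rational points therefore gives an inequality, and inequalities pass to real limits.

The idea of building a kernel element from the projective bundle relation comes from Bloch and Gieseker [BG]. The final deformation of signatures is standard; compare [Ito, Corollary 2.12].

## 2. A uniform upper bound

We use two results valid in every characteristic. Let $d=\dim X$.

- **Deligne** [De, Théorème 4.1.1]. If $L$ is a rational ample class, then $L^{d-2j}\colon H^j(X)\to H^{d-j}(X)$ is bijective for $j\le d/2$.
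- **Kleiman** [Kl, Theorem 5.8]. If $2k<d$, then $C^{d-k}(X)$ is spanned by classes of smooth connected subvarieties of dimension $k$. When $C(X)$ is generated by divisors, as in Theorem A, this is just Bertini's theorem.

Fix $1\le k<d/2$ and put $e=d-2k$. Let $L$ be rational and ample. Each $z\in H^{d-k}(X)$ has a unique expression
$$z=L^e(z^\natural+Lz'),\qquad z^\natural\in H^k(X),\quad L^{e+1}z^\natural=0,\quad z'\in H^{k-1}(X).\tag{1}$$
Indeed, $z'$ is determined by $L^{e+2}z'=Lz$. Define a symmetric $\mathbb Q_l$-valued form on $H^{d-k}(X)$ by
$$\langle z,w\rangle_L=(-1)^k\int z^\natural w=(-1)^k\int L^ez^\natural w^\natural .$$

The following proposition does not assume (Lef).

**Proposition 2.1.** *Let $Z_1,\dots,Z_s\subset X$ be smooth connected subvarieties of dimension $k$, with classes $z_1,\dots,z_s$. Let $L_*$ be a real ample class. There are a neighbourhood $U$ of $L_*$ in the ample cone and a constant $K>0$ with the following property. If $L\in U$ is rational and the matrix $\Gamma_L=(\langle z_i,z_j\rangle_L)$ has rational entries, then all eigenvalues of $\Gamma_L$ are at most $K$.*

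*Proof.* Put $m=e+1$ and $r=m+k=d+1-k$. Let $f$ be the class of a fibre of $X\times\mathbb P^1\to\mathbb P^1$. We often omit pullbacks from the notation.

**Step 1: normalization.** Let $\mathcal N_i$ be the normal bundle of $Z_i$ in $X$. Define classes $\beta_{i,j}\in C^j(Z_i)$ and numbers $g_i$ by
$$\frac{c(\mathcal N_i)}{(1+L|_{Z_i})^{m}}=\sum_{j=0}^k\beta_{i,j},\qquad g_i=g_i(L)=(-1)^k\int_{Z_i}\beta_{i,k}.$$
The function $g_i(L)$ is a polynomial in $L$ with rational coefficients. Its top homogeneous part is $\binom{m+k-1}{k}\int_{Z_i}L^k$. Hence $g_i(\tau L_*)>0$ for large $\tau$.

Let $W_i$ be the blow-up of $X\times\mathbb P^1$ along $Z_i\times\{0\}$, with exceptional divisor $D_i$. For large $\tau$, the class $\tau(L_*+f)-D_i$ is ample on $W_i$.

Fix an integer $\tau$ with both properties for all $i$. Since $\Gamma_{\tau L}=\tau^{-e}\Gamma_L$, we may replace $L_*$ by $\tau L_*$. We can then choose a bounded neighbourhood $U$ of $L_*$ in the ample cone such that, for all $L\in U$ and all $i$,
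$$g_i(L)>0\quad\text{and}\quad L+\tau f-D_i\text{ is ample on }W_i.\tag{2}$$
Fix a rational $L\in U$ for which $\Gamma=\Gamma_L$ is rational.

**Step 2: an auxiliary variety.** Let $n_1,\dots,n_s\ge0$ and $a$ be integers with $a>n:=\sum n_i$. Choose $n$ distinct points $p_\alpha\in\mathbb P^1$. Give each a label $i(\alpha)$, using the label $i$ exactly $n_i$ times. Let
$$\pi\colon W\to X\times\mathbb P^1$$
be the blow-up of the disjoint subvarieties $Z_{i(\alpha)}\times\{p_\alpha\}$, each of codimension $r$. Let $D_\alpha$ be the exceptional divisors, and put
$$\ell_b=L+bf-\sum_\alpha D_\alpha .$$

We claim that $\ell_a$ is ample. Each fibre of $W\to\mathbb P^1$, with the restriction of $\ell_b$, is isomorphic to a fibre of some $W_i\to\mathbb P^1$ with the restriction of the class in (2). So $\ell_b$ is ample on every fibre, and hence ample on $W$ for $b\gg0$.

Each class $f-D_\alpha$ is represented by an effective divisor contained in a fibre. Therefore $\ell_n=L+\sum_\alpha(f-D_\alpha)$ has nonnegative degree on irreducible curves not contained in a fibre. It has positive degree on curves in fibres, so it is nef. For $b\gg a$, the class $\ell_a$ is a positive combination of $\ell_n$ and $\ell_b$. This proves the claim.

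**Step 3: a determinant does not vanish.** Put
$$\Phi(t_1,\dots,t_s)=\det\big(\operatorname{diag}(g_i)-\Gamma\operatorname{diag}(t_i)\big).$$
We show that $\Phi(t)\ne0$ whenever $t\in\mathbb Q_{\ge0}^s$ and $m\sum t_i<1$.

Suppose that $\Phi(t)=0$. Choose $0\ne v\in\mathbb Q^s$ with
$$g_iv_i=\sum_j\Gamma_{ij}t_jv_j\quad\text{for all }i.\tag{3}$$
Since every $g_i$ is nonzero, some $t_iv_i$ is nonzero. Choose a positive integer $a$ such that all $n_i=mat_i$ are integers. Then $\sum n_i<a$, so Step 2 gives a variety $W$ of dimension $d+1$ with an ample class $\ell=\ell_a$. We construct a nonzero $w\in H^k(W)$ with $\ell^mw=0$. Since $m=\dim W-2k$, this contradicts Deligne's theorem.

For $i=i(\alpha)$, let $\iota_\alpha\colon D_\alpha\to W$ be the inclusion, let $\rho_\alpha\colon D_\alpha\to Z_i$ be the projection, and put $\xi=-\iota_\alpha^*D_\alpha$. The normal bundle of the centre is $\mathcal N_i\oplus\mathcal O$. We use the following standard facts.

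- $H(D_\alpha)$ is free over $H(Z_i)$ on $1,\xi,\dots,\xi^{r-1}$, and $\sum_j c_j(\mathcal N_i)\xi^{r-j}=0$.
- $\rho_{\alpha*}\xi^j=0$ for $j<r-1$, and $\rho_{\alpha*}\xi^{r-1}=1$.
- $\iota_\alpha^*\iota_{\alpha*}u=-\xi u$.
- $H(W)=\pi^*H(X\times\mathbb P^1)+\sum_\alpha\iota_{\alpha*}H(D_\alpha)$.

Put $u_\alpha=\sum_{j=0}^{k-1}\beta_{i,j}\xi^{k-1-j}$. The definition of the $\beta_{i,j}$ gives
$$(L+\xi)^m(\beta_{i,k}+\xi u_\alpha)=\sum_jc_j(\mathcal N_i)\xi^{r-j}=0.\tag{4}$$

Let $z=\sum_jn_jv_jz_j$, decompose it as in (1), and put
$$y=\frac{z^\natural}{ma}+fz'\in H^k(X\times\mathbb P^1).$$
Since $f^2=0$ and $L^mz^\natural=0$, we have
$$(L+af)^my=f\,(L^ez^\natural+L^{e+1}z')=fz.\tag{5}$$
By (3), the degree of $y$ on the centre $Z_i\times\{p_\alpha\}$ is
$$\frac1{ma}\int z_iz^\natural=(-1)^k\sum_j\Gamma_{ij}t_jv_j=v_i\int_{Z_i}\beta_{i,k}.$$
The space $H^k(Z_i)$ is one-dimensional, so $y$ restricts to $v_i\beta_{i,k}$ on this centre.

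Now define
$$w=\pi^*y-\sum_\alpha v_{i(\alpha)}\,\iota_{\alpha*}u_\alpha .$$
Then $\iota_\alpha^*w=v_i(\beta_{i,k}+\xi u_\alpha)$. The expression in parentheses is monic in $\xi$ of degree $k<r$, and some $v_{i(\alpha)}$ is nonzero. Hence $w\ne0$. Since $\iota_\alpha^*\ell=L+\xi$, equation (4) gives
$$\iota_\alpha^*(\ell^mw)=0\quad\text{for all }\alpha.$$

Next we push forward. For $0<j\le m$ we have $\pi_*(D_\alpha^j)=0$, because $m<r$. Thus $\pi_*(\ell^m)=(L+af)^m$. Also, $(L+\xi)^mu_\alpha$ is monic in $\xi$ of degree $r-1$, so its pushforward to $Z_i$ is $1$. By (5),
$$\pi_*(\ell^mw)=(L+af)^my-\sum_\alpha v_{i(\alpha)}fz_{i(\alpha)}=fz-fz=0 .$$
So $\ell^mw$ is orthogonal to $\pi^*H(X\times\mathbb P^1)$ and to every $\iota_{\alpha*}H(D_\alpha)$. By Poincaré duality it is zero. This is the required contradiction.

**Step 4: from rational to real parameters.** Let $\delta=1/(2ms)$. By Step 3, $\Phi$ has no rational zero in the cube $[0,\delta]^s$. It has rational coefficients. It is affine in each variable, because $t_j$ occurs only in column $j$.

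If $\Phi$ had opposite signs at the two ends of an edge of the cube, it would have a rational zero on that edge. Since $\Phi(0)=\prod g_i>0$, it is therefore positive at every vertex. Being affine in each variable, it is positive on the whole real cube.

Taking $t_i=\theta g_i$ gives
$$\det(I-\theta\Gamma)>0\quad\text{for }0\le\theta\le\delta/\max_i g_i .$$
So every eigenvalue of $\Gamma$ is less than $2ms\max_i g_i(L)$. This quantity is bounded on $U$. ∎

## 3. Proof of Theorem B

Write $N^j=N^j(X)$. If $L$ is rational and ample, then $L^{d-2j}\colon N^j\to N^{d-j}$ is surjective by (Lef). The two spaces are dual, so this map is bijective.

We prove (HL) for all real ample classes by induction on the degree $k$. For $k=0$ it says that $\int L^d\ne0$, which is clear. For $k=d/2$ it is trivial. So let $1\le k<d/2$, put $e=d-2k$, and assume (HL) in degree $k-1$ for all real ample classes.

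For a real ample class $L$ and $x,y\in N^k_{\mathbb R}$, put
$$q_L(x,y)=(-1)^k\int L^exy,\qquad q_L(x)=q_L(x,x),\qquad V_L=\{x\in N^k_{\mathbb R}:L^{e+1}x=0\}.$$
By the induction hypothesis, $N^k_{\mathbb R}=V_L\oplus LN^{k-1}_{\mathbb R}$. This sum is orthogonal for $q_L$, and $q_L$ is nondegenerate on the second summand. The projection onto $V_L$ is
$$\Pi_L=\mathrm{id}-L\circ(L^{e+2})^{-1}\circ L^{e+1},$$
and it depends continuously on $L$. Fix a real ample class $L_*$. We must show that $q_{L_*}$ is nondegenerate on $V_{L_*}$.

By Kleiman's theorem, choose smooth connected subvarieties $Z_1,\dots,Z_s$ whose classes $z_i$ form a basis of $N^{d-k}$. Declare this basis orthonormal, and give $N^k_{\mathbb R}$ the dual Euclidean structure.

**Claim.** *There is $K>0$ such that, for all rational $L$ near $L_*$,*
$$|q_L(x)|\le K\,\|L^ex\|^2\quad\text{for all }x\in V_L.\tag{6}$$

Since $V_L$ is defined over $\mathbb Q$ for such $L$, it suffices to treat rational $x$.

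*Upper bound.* Let $L$ be rational and ample. By (Lef), if $z$ is algebraic then so are $z^\natural$ and $z'$. Hence $\langle\,,\rangle_L$ is $\mathbb Q$-valued on $C^{d-k}(X)$ and descends to $N^{d-k}$.

Let $x\in V_L$ be rational, and let $z\in C^{d-k}(X)$ represent $L^ex$. The decomposition (1) is also unique in $N(X)$, so $z^\natural$ represents $x$. This has two consequences:

- $x$ has an algebraic representative that is primitive in cohomology;
- $q_L(x)=\langle L^ex,L^ex\rangle_L$.

Proposition 2.1 now gives $q_L(x)\le K_1\|L^ex\|^2$ for rational $L$ near $L_*$.

*Lower bound.* If $q_L$ is nonnegative on $V_L$ for every rational ample $L$, there is nothing more to prove. Otherwise, fix a rational ample class $L'$ and a rational $x'\in V_{L'}$ with $q_{L'}(x')<0$. We use $x'$ to reverse the sign.

On $X\times X$, consider the ample class $\Lambda=\mathrm{pr}_1^*L+\mathrm{pr}_2^*L'$, with $L$ rational. Let $R$ be the image of $C(X)\otimes C(X)$ in $H(X\times X)$. By (Lef) and Deligne's theorem, $C(X)$ satisfies hard Lefschetz for both $L$ and $L'$. By the Clebsch–Gordan rule, $C(X)\otimes C(X)$ satisfies it for $\Lambda$. Hence $\Lambda^{2d-2j}R^j=R^{2d-j}$ for $j\le d$.

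It follows that $\zeta^\natural\in R$ for every $\zeta\in R^{2d-2k}$. So $\langle\,,\rangle_\Lambda$ is $\mathbb Q$-valued on $R^{2d-2k}$. It vanishes when one argument is an exterior product with a numerically trivial factor. It therefore induces a form on $N^{d-k}\otimes N^{d-k}$.

Apply Proposition 2.1 to the subvarieties $Z_i\times Z_j$ of $X\times X$ and the class $\mathrm{pr}_1^*L_*+\mathrm{pr}_2^*L'$. For rational $L$ near $L_*$, rational $x\in V_L$, and $\zeta=L^ex\times L'^ex'$, we get
$$\langle\zeta,\zeta\rangle_\Lambda\le K_2\,\|L^ex\|^2\,\|L'^ex'\|^2.$$
Represent $x$ and $x'$ by algebraic classes that are primitive in cohomology. Then
$$\Lambda^{2e+1}(x\times x')=0,\qquad \Lambda^{2e}(x\times x')=\tbinom{2e}{e}\,\zeta .$$
Thus $\zeta^\natural=\binom{2e}{e}^{-1}x\times x'$, and
$$\langle\zeta,\zeta\rangle_\Lambda=\tbinom{2e}{e}^{-1}q_L(x)\,q_{L'}(x').$$
Since $q_{L'}(x')$ is a fixed negative number, we obtain $-q_L(x)\le K_3\|L^ex\|^2$. This proves the Claim.

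*Passing to the limit.* Let $L$ be rational and near $L_*$. Then $q_L$ is nondegenerate on $V_L$. Let $\mu\ne0$ be an eigenvalue of $q_L|_{V_L}$ with respect to the Euclidean structure, and let $x$ be a unit eigenvector. For all $y\in N^k_{\mathbb R}$,
$$(-1)^k\int L^exy=q_L(x,\Pi_Ly)=\mu\,(x,\Pi_Ly).$$
So $\|L^ex\|\le|\mu|\,\|\Pi_L\|$. By (6), $|\mu|\le K\mu^2\|\Pi_L\|^2$, that is,
$$|\mu|\ge\frac1{K\|\Pi_L\|^2}.$$
The eigenvalues and $\Pi_L$ depend continuously on $L$, and rational classes are dense. The same bound therefore holds at $L_*$. Hence $q_{L_*}$ is nondegenerate on $V_{L_*}$, which completes the induction.

Finally, (HL) implies that in every degree $k\le d/2$ the primitive spaces vary continuously over the ample cone, and that the forms in (HR) are nondegenerate on them. The ample cone is connected, so their signatures are constant. ∎

**Corollary 3.1.** *Suppose that, for one ample divisor $L_0$, the ring $C(X)$ satisfies (HL) and (HR). These are Grothendieck's conjectures $A(X,L_0)$ and $\mathrm{Hdg}(X,L_0)$. Then they hold for every ample divisor.*

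*Proof.* The Lefschetz decomposition for $L_0$ is orthogonal, with a definite form on each summand. So the intersection pairing on $C(X)$ is nondegenerate, and $C(X)=N(X)$. Thus (Lef) holds and Theorem B applies. ∎

## 4. Proof of Theorem A

### Part (a)

Let subspaces $V_i\subseteq V$ realize $P$. We may assume that the field is algebraically closed and that $\bigcap_iV_i=0$. Put $V_G=\bigcap_{i\in G}V_i$. The wonderful variety $X$ is the closure of the projectivized arrangement complement in
$$\prod_{G\in\mathcal G}\mathbb P(V/V_G).$$
It is smooth of dimension $d$. Its Chow ring with real coefficients is $\mathrm{DP}(P,\mathcal G)$, and $h_G$ is the pullback of the hyperplane class of $\mathbb P(V/V_G)$. See [DCP] and [CHLSW, Remark 4.6]. In arbitrary characteristic the presentation is also a special case of [GGG, Theorem 1.1].

The Chow ring satisfies Poincaré duality. So rational, homological and numerical equivalence agree on $X$, up to torsion. Hence (Lef) holds and $N(X)_{\mathbb R}=\mathrm{DP}(P,\mathcal G)$.

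The class $\omega$ is ample, being the restriction of an ample class on the product. It is polarizing by [PP] or [CHLSW]. By Theorem B, every real ample class on $X$ is polarizing.

### Part (b)

We first construct $\varphi_M$. By [PP, Theorem 2.9], the ring $\mathrm{DP}(P,\mathcal G)$ is generated by the $h_G$ subject to the relations
$$h_G^{\,\operatorname{rk}G-\operatorname{rk}(\bigcup\mathcal S)}\prod_{H\in\mathcal S}(h_H-h_G)=0 .$$
Here $G\in\mathcal G$, and $\mathcal S$ is any set of members of $\mathcal G$ strictly contained in $G$.

The map $G\mapsto F_G$ is injective, and it preserves inclusions and ranks of unions. So it sends each relation to a relation of the same form in $\mathrm{DP}(M)$. Hence $\varphi_M$ is well defined. Since $F_E$ is the ground set of $M$, the map $\varphi_M$ preserves $\int$. By Poincaré duality it is injective.

We use the following case of the decomposition theorem of Amini, Huh and Larson [AHL, Theorems 1.3–1.5].

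> Let $A$ be an algebra with Poincaré duality, and let $\mathcal K\subseteq A^1$ be a nonempty open convex cone of polarizing classes. Let $B$ be a subalgebra generated by elements of $\overline{\mathcal K}$, and let $\mathcal K_B$ be the interior of $\overline{\mathcal K}\cap B^1$ in $B^1$. Let $T=T^0\oplus\dots\oplus T^c$ be an indecomposable graded $B$-module summand of $A$, with $T^0$ and $T^c$ nonzero. Up to a scalar, $T$ has a unique nonzero $B$-invariant symmetric form that pairs only degrees $i$ and $c-i$. With a suitable sign of this form, (HL) and (HR) hold on $T$ for every element of $\mathcal K_B$.

Take $A=\mathrm{DP}(M)$, and let $\mathcal K$ be its strictly convex cone. This cone consists of polarizing classes by [AHK]. Let $B$ be the image of $\varphi_M$.

For each nonempty flat $F$ of $M$, the class $h_F$ is convex. Indeed, for any $i\in F$, it is the sum of the $x_H$ over flats $H$ with $i\in H$ and $H\not\supseteq F$. Given a flag of proper flats, choose $i\in F$ outside the largest member that does not contain $F$, if there is one. This expression then has coefficient zero on the flag.

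Thus $B$ is generated by elements of $\overline{\mathcal K}$, and $\mathcal K_B=\varphi_M(\operatorname{Amp}(M))$. The $h_G$ span $\mathrm{DP}^1(P,\mathcal G)$, so $\omega\in\operatorname{Amp}(M)$.

The Poincaré pairing of $A$ is nondegenerate on $B$. Hence $A=B\oplus B^\perp$ as graded $B$-modules. The summand $B$ is generated by $1$, so it is indecomposable. By the quoted theorem, every class in $\operatorname{Amp}(M)$ is polarizing for $\pm\int$, with one fixed sign. The sign is $+$ because $\int\omega^d>0$.

### Part (c)

By a theorem of Kashiwara and Kawai, the polarizing classes of such an algebra form a disjoint union of open convex cones. See [KK, Proposition 1.2.2], in the form recorded in [AHL, Example 2.4].

Each cone in (a) and (b), and also the strictly convex cone, is connected, consists of polarizing classes, and contains $\omega$. So they all lie in the same open convex cone of polarizing classes, and so does their convex hull. ∎

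## 5. The improvement is strict

### 5.1. An unbounded and optimal gain, without realizability

Let $Q$ be any loopless polymatroid of rank $d+1\ge3$ on $E_0$. Let $s\ge2$ and $n=s^d$. Add $n$ "general points" to $Q$: on $E=E_0\sqcup[s]^d$, define
$$\operatorname{rk}_P(S)=\min\big(d+1,\ \operatorname{rk}_Q(S\cap E_0)+d\,|S\setminus E_0|\big).$$
The proper flats of $P$ are the proper flats of $Q$ and the singletons $p\in[s]^d$. If $Q$ is realizable over no field, the same is true of $P$.

Use the maximal building set. Put $h=h_E$ and $\ell_t=h-t\sum_px_p$ for $t\ge0$.

**Proposition 5.1.**

1. *If $\ell_t$ is convex on $\Sigma_P$, then $t\le1/n$.*
2. *The class $\ell_t$ lies in the closure of the cone of Theorem A(c) for $t\le n^{-1/d}$.*
3. *For $t>n^{-1/d}$, the class $\ell_t$ is not a limit of polarizing classes.*

*Proof.* (1) By [CHLSW, Corollary 4.4], a basis of $\mathrm{DP}^1(P)$ consists of $h$ and the $x_G$ for proper flats $G$ of rank at least two. The ray classes of $\Sigma_P$ are these $x_G$ and the classes $h-\sum_{G\ni i}x_G$ for $i\in E$, where the sum runs over the same flats.

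Define a linear functional $\lambda$ by $\lambda(h)=\lambda(x_p)=1$ and $\lambda=0$ on the rest of the basis. It is nonnegative on every ray class, and hence on every convex class. Finally, $\lambda(\ell_t)=1-nt$.

(2) Let $M_0$ be the matroid on $[d]\times[s]$ of the linear forms $X_i-jX_0$ over $\mathbb Q$. Let $M$ be the truncation of $\widetilde Q\oplus M_0$ to rank $d+1$. For $p\in[s]^d$, the set $F_p=\{(i,p_i):i\in[d]\}$ is a flat of $M$ of rank $d$. For each element of $E_0$, take the closure in $M$ of its fibre in $\widetilde Q$. These flats form a matroid realization of $P$.

Since $x_p=h-h_p$, we have $\varphi_M(x_p)=x_{F_p}$. So for each row $R_i=\{i\}\times[s]$,
$$\varphi_M(s\,\ell_{1/s})=\sum_{F\text{ proper}}|F\cap R_i|\,x_F-\sum_px_{F_p}.\tag{7}$$
After collecting terms, all coefficients in (7) are nonnegative, and those of the $x_{F_p}$ are zero.

A proper flat that meets every row contains some $F_p$, and so equals $F_p$. Given a flag of proper flats, its largest member not of the form $F_p$, if there is one, therefore misses some row $R_i$. For that $i$, the coefficients in (7) vanish on the whole flag.

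Hence $\varphi_M(\ell_{1/s})$ is convex, as is $\varphi_M(\ell_0)$. It follows that $\ell_t+\varepsilon\omega\in\operatorname{Amp}(M)$ for $0\le t\le1/s$ and $\varepsilon>0$.

(3) We have $hx_p=0$, $(h-x_p)^d=0$, and $x_px_{p'}=0$ for $p\ne p'$. So $\int\ell_t^d=1-nt^d$, which is negative for $t>n^{-1/d}$. ∎

### 5.2. Finite projective geometries

Let $P$ be the matroid of all $\mathbb F_q$-rational hyperplanes in $\mathbb P^d$, with $d\ge2$. It is realizable only in the characteristic of $\mathbb F_q$. Its wonderful variety $B^d$, for the maximal building set, is the variety studied in [Ito]. By Theorem A(a), all real ample classes on $B^d$ are polarizing.

**Proposition 5.2.** *If $q\ge23$, some ample classes on $B^d$ are not convex on $\Sigma_P$.*

*Proof.* Choose distinct $t_1,\dots,t_7\in\mathbb F_q$ with no three summing to zero. This can be done greedily, since each step excludes at most $21$ values. The points $(1:t_i:t_i^3)$ are smooth points of an irreducible cubic, and no three are collinear.

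On the blow-up of these seven points, the strict transform of the cubic is irreducible with self-intersection $2$, so it is nef. Let $D=3H-\sum_{i=1}^7E_i$ be its pullback to $B^2$, and put $\gamma=2H-\sum_{i=1}^7E_i$. The boundary curves of $B^2$ are the exceptional curves and the strict transforms of the rational lines. The class $\gamma$ has nonnegative degree on each of them, while $\gamma\cdot D=-1$. So $D$ is not a nonnegative combination of boundary curves.

A linear projection $\mathbb P^d\dashrightarrow\mathbb P^2$ defined over $\mathbb F_q$ induces a morphism $\psi\colon B^d\to B^2$. Choose a rational plane disjoint from its centre, and a maximal chain of proper rational subspaces containing that plane. The corresponding boundary stratum $S$ is a copy of $B^2$, and $\psi$ maps it isomorphically onto $B^2$. For $d=2$, take $S=B^2$.

If $\psi^*D$ were convex, the definition applied to the cone of $S$ would express $\psi^*D|_S=D$ as a nonnegative combination of boundary curves. So $\psi^*D$ is nef but not convex. Convexity is a closed condition, so $\psi^*D+\varepsilon\omega$ is ample and not convex for small $\varepsilon>0$. ∎
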